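\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=4pt}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\unif}{\mathbf u}
\newcommand{\emm}{\mathrm e}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{A short proof that colourings of $G(n,d/n)$\\ can be sampled down to non-reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

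\begin{abstract}
Galanis and Zhang recently proved that, for large $d$ and every $q\ge d/\log d$, the proper $q$-colourings of $G(n,d/n)$ can be sampled in time $n^{8/5}$ with total variation error $n^{-\omega(1)}$. We give a shorter proof of this theorem.

We keep their sampler, which inserts the edges one at a time and repairs the colouring on a forest. The hard part of its analysis is that cycles force polynomially many vertices of this forest to keep their colours. We show that the tree recursion for colourings is Lipschitz, with constant $O(q^{-1/2})$, in the \emph{square root} of the total variation distance, however many children are perturbed from near-uniform values and by however much. This elementary inequality handles all the fixed vertices in one induction, with no assumption on how they are arranged. It also yields the higher moments of the root marginal on the Poisson tree.
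\end{abstract}

\section{Introduction}

How many colours does it take to sample a colouring of a sparse random graph, as opposed to finding one? For large constant $d$, a greedy algorithm colours $G(n,d/n)$ with about $d/\log d$ colours~\cite{AM}, and slightly below this number the colourings shatter into distant clusters~\cite{AC}. Samplers, in contrast, were long confined to at least $d$ colours. The two scales reflect two kinds of correlation decay on the $d$-ary tree. Above roughly $d$ colours, no colouring of a distant level has much influence on the root (uniqueness). Down to roughly $d/\log d$ colours, this remains true of a typical colouring (non-reconstruction)~\cite{Sly}.

Galanis and Zhang~\cite{GZ} closed the gap between search and sampling, and our purpose is to give a simpler proof of their result. Let $\mu_G$ denote the uniform distribution on the proper $q$-colourings of $G$. The parameters $d$ and $q$ are constants, and ``whp'' means with probability tending to one as $n\to\infty$.

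\begin{theorem}[\cite{GZ}]\label{th:main}
For all sufficiently large $d$ and every integer $q\ge d/\log d$, there is a randomised algorithm with the following properties whp over its input $G\sim G(n,d/n)$. It outputs a proper $q$-colouring whose law is within $n^{-\omega(1)}$ of $\mu_G$ in total variation. Its running time has expectation at most $n^{8/5}$, and exceeds $n^{8/5}$ with probability $n^{-\Omega(\log n)}$.
\end{theorem}

We prove the theorem in Section~\ref{sec:sampler}. No lemma of~\cite{GZ} is assumed. Apart from textbook facts, the only result we use without proof is the concentration of the number of colourings~\cite{BCE}, which~\cite{GZ} also uses.

\subsection{Related work and our approach}

\paragraph{Earlier samplers.}
Glauber dynamics on $G(n,d/n)$ mixes in polynomial time with a constant number of colours~\cite{MS}. This number was lowered to about $1.763d$ in~\cite{EHSV}, and to $(1+o_d(1))d$ in~\cite{LY,Sch}. Sampling by inserting edges and repairing the colouring goes back to Efthymiou, who reached $(1+\eta)d$ colours with error $n^{-\Omega(1)}$~\cite{Eft}. Galanis and Zhang attach a weight to each repair, much as in annealed importance sampling~\cite{Neal}, and use a \emph{helper pair} to make the mean weight exact.

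\paragraph{Stability of tree recursions.}
Bhatnagar, Vera, Vigoda and Weitz~\cite{BVVW} follow a single disagreement up a tree under a typical boundary colouring. Hopkins and Li~\cite{HL} study adversarial changes to the leaves of a binary broadcast. Sinclair, Srivastava, \v Stefankovi\v c and Yin~\cite{SSSY} obtain degree-free contraction for two-spin recursions by measuring errors in a suitable power. Our inequality is of this last kind, with the power $1/2$.

\paragraph{Overview of our approach.}
The algorithm is that of~\cite{GZ}, with small changes, and so is the reduction of its analysis to a variance bound in the planted model (Sections~\ref{sec:algorithm} and~\ref{sec:loss}). We also take from~\cite{GZ} the monotonicity of cycle counts, the induction on the order of the tree moments, the binomial--Poisson comparison, and the way of applying~\cite{BCE}. The second-moment analysis on the tree adapts~\cite{Sly,GZ}.

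What is new is the proof of the variance bound, the longest part of~\cite{GZ}. The stability estimate there (\cite[Lemma~5.2]{GZ}) allows only a bounded number of fixed vertices. For this reason the forest is cut at two intermediate depths, and deep and early cycles are treated in separate passes. One must then show that cycles in the planted graph do not cluster, which takes three bounds on their number and several on the sizes of subtrees. A further estimate on the recursion is needed for the higher moments. Our Lemma~\ref{lem:sqrt} replaces all these estimates on the recursion (\cite[Lemmas~5.1 and~5.2]{GZ}). With it, one pass suffices, and nothing needs to be proved about cycles in the planted graph.

\subsection{Notation}

All graphs have vertex set $V=[n]$. We write $\Omega_G$ for the set of proper $q$-colourings of $G$, and $Z_G=|\Omega_G|$. A \emph{pair} is any element of $V^2$. When pairs are used as edges, orientations and repetitions are ignored, and a loop leaves no proper colouring. For $\sigma\in[q]^V$ and a pair $e=(v,w)$, let $b_e(\sigma)=\one\{\sigma_v\ne\sigma_w\}$. The fraction of bichromatic pairs is
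\[
 b(\sigma)=1-\sum_{i\in[q]}\frac{|\sigma^{-1}(i)|^2}{n^2}\le\rho,\qquad\text{where }\rho=1-\frac1q .
\]
The uniform vector on $[q]$ is $\unif$, and $\|\cdot\|$ without a subscript is the $\ell^1$ norm. We assume throughout that $d$ is large, $q\ge d/\log d$, and $n$ is large in terms of both. Implicit constants may depend on $d$, $q$ and the order of the moment under discussion. A quantity is $n^{-\omega(1)}$ if it is $O(n^{-K})$ for every fixed $K$. The parameters are
\[
 D=d+2,\quad M=\lceil(d+1)n/2\rceil,\quad L=\lfloor0.55\log_Dn\rfloor,\quad h=\lfloor0.5\log_Dn\rfloor,\quad N=n^{0.56},\quad T=n^{0.01}.
\]

\subsection{Key proof ideas}

\paragraph{Scores and their variance.}
Each insertion resamples the colours near four roots and returns a score. Weighting the final colouring by the product of the scores makes it exactly uniform, so rejection sampling works provided the product is rarely large. There are $O(n)$ insertions, so we want each score to have variance about $1/n$. This variance is governed by the fourth power of the bias that the fixed colours induce at the roots. A bias below $n^{-1/4}$ requires a depth slightly greater than $\frac12\log_Dn$. At that depth the neighbourhood has polynomially many cycles, which the algorithm breaks by fixing, or \emph{pinning}, further colours.

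\paragraph{Why a square root.}
Near the uniform vector, a change in the marginal of one child reaches its parent damped by a factor $O(1/q)$. One would like to add up such effects, but this is not valid. If $q\log q$ children each lose the colour $1$, their marginals move by only $2\log q$ in total, yet the parent now takes colour $1$ with probability about $1/2$. The \emph{square roots} of the changes can be added up. Either their sum exceeds $\sqrt q$, and there is nothing to prove, or no colour of the parent gains more than a constant factor, and the linear estimate applies. It follows that any set of pins moves the marginal of the root by at most about $\big(\sum_w q^{-\operatorname{depth}(w)/2}\big)^2$. This quantity depends on the graph alone, so Markov's inequality in $G(n,d/n)$ controls it.

\section{The algorithm and proof of the main theorem}\label{sec:algorithm}

We describe one insertion, then the neighbourhood it resamples, and then the sampler. The theorem will follow from Lemmas~\ref{lem:graph} and~\ref{lem:loss}, which are proved afterwards.

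\subsection{The resampling step}\label{sec:step}

Let $H$ be a graph, and suppose that any two pairs $e,f$ are assigned a set $B(e,f)=B(f,e)\subseteq V$. Call $e$ and $f$ \emph{opposite} under $\sigma\in\Omega_H$ if $b_e(\sigma)\ne b_f(\sigma)$. In that case, consider the colourings in $\Omega_H$ that agree with $\sigma$ outside $B(e,f)$. Let $X$ consist of those in which $b_e$ and $b_f$ have the same values as in $\sigma$, and $X'$ of those in which the two values are exchanged. Put
\[
 \alpha_{ef}(\sigma)=\min\{1,|X'|/|X|\},\qquad
 \cV(H,\sigma)=\frac1{n^4}\sum_{e,f\text{ opposite}}\big(1-\alpha_{ef}(\sigma)\big)^2 .
\]
Note that $\alpha_{ef}=\alpha_{fe}$. To \emph{insert} a pair $e$, starting from $\sigma\in\Omega_H$ with $b=b(\sigma)$, do the following.
\begin{enumerate}
\item Choose a helper $f$ uniformly from the $n^2|b_e(\sigma)-b|$ pairs opposite to $e$.
\item If $b_e(\sigma)=0$ and $X'\ne\varnothing$, let $\sigma'$ be uniform in $X'$. Otherwise let $\sigma'=\sigma$.
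\item Return $\sigma'$ and the score $s=b+(b_e(\sigma)-b)(1-\alpha_{ef}(\sigma))$.
\end{enumerate}
If $b=0$, no helper exists, and we return $\sigma'=\sigma$ and $s=0$. Otherwise the score is $1-(1-b)\alpha_{ef}$ when $e$ is bichromatic and $b\alpha_{ef}$ when it is not. Thus $s\in[0,1]$, and $s>0$ exactly when $\sigma'\in\Omega_{H+e}$.

\begin{lemma}[cf.\ {\cite[Lemma~2.2]{GZ}}]\label{lem:exact}
Let $\E_\sigma$ denote expectation for an insertion started from $\sigma$.
\begin{enumerate}[label=(\roman*)]
\item For every pair $e$ and every $\tau\in\Omega_{H+e}$, we have $\sum_{\sigma\in\Omega_H}\E_\sigma[s\one\{\sigma'=\tau\}]=1$.
\item If $e$ is uniform in $V^2$, then $\E_\sigma s=b(\sigma)$ and $\E_\sigma(s-b(\sigma))^2\le\cV(H,\sigma)$ for every $\sigma\in\Omega_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The term $\sigma=\tau$ equals $1-n^{-2}\sum_f\alpha_{ef}(\tau)$, where $f$ ranges over the pairs that are monochromatic under $\tau$. Any other $\sigma$ can reach $\tau$ only by using such an $f$ as its helper. Fix $f$, and let $X,X'$ be the sets defined from $\tau$. The colourings that can reach $\tau$ with helper $f$ are those in $X'$, and for them the roles of the two sets are reversed. Together they contribute
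\[
 \sum_{\sigma\in X'}\frac1{n^2b(\sigma)}\cdot b(\sigma)\min\Big\{1,\frac{|X|}{|X'|}\Big\}\cdot\frac1{|X|}=\frac{\alpha_{ef}(\tau)}{n^2}.
\]
Summing over $f$ gives a total of $1$.

(ii) We may assume $b>0$. Each opposite $(e,f)$ is chosen with probability $1/(n^4|b_e-b|)$, and $b_e-b$ has sign $b_e-b_f$. With sums over opposite $(e,f)$, we get
\[
 \E_\sigma(s-b)=\frac1{n^4}\sum(b_e-b_f)(1-\alpha_{ef}),\qquad
 \E_\sigma(s-b)^2=\frac1{n^4}\sum|b_e-b|(1-\alpha_{ef})^2 .
\]
The first sum vanishes by antisymmetry, and the second expression is at most $\cV(H,\sigma)$.
\end{proof}

\subsection{The resampling neighbourhoods}\label{sec:block}

Given a set $R$ of at most four roots, run breadth-first search in $H$ from all of $R$ at once, down to depth $L$, breaking ties by vertex order. This gives a forest $\cT(R)$ with one tree for each root. Write $|v|$ for the depth of $v$. A vertex of depth less than $L$ is \emph{marked} if it lies on an edge of $H$ that is not in the forest. When $R$ is the set of endpoints of $e$ and $f$, we take
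\[
 B(e,f)=\{v\in\cT(R): |v|<L\text{ and $v$ is not marked}\}.
\]
Every edge of $H$ that meets this set is a forest edge.

Let $c_\ell(R)$ be the number of non-forest edges with both ends at depth at most $\ell$, and set
\[
 W(R)=\sum_{\ell=1}^L D^{-0.44\ell}c_\ell(R).
\]

\begin{definition}
A graph is \emph{sparse} if $\cT(R)$ has at most $N$ vertices for every $R\in\binom V4$, and the average of $W(R)^8$ over $R\in\binom V4$ is at most $(\log\log n)/n$.
\end{definition}

Subgraphs of sparse graphs are sparse. Indeed, $c_\ell(R)-|R|$ is the number of edges minus the number of vertices in the ball of radius $\ell$ around $R$. Adding edges to the graph can only enlarge this ball, and each new vertex brings a new edge, the one to its parent. So $c_\ell(R)$ cannot decrease.

Let $\hat Z_G=Z_G/(q^n\rho^{|E(G)|})$. The following facts about the input are checked in Appendix~\ref{app:graph}.

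\begin{lemma}\label{lem:graph}
Whp, $G\sim G(n,d/n)$ is sparse, has at most $M$ edges, has maximum degree at most $\log n$, and satisfies $\hat Z_G\ge1/\log n$.
\end{lemma}

\subsection{The sampler and proof of the theorem}\label{sec:sampler}

\begin{algorithm}\label{alg}
Given $G$ with $m$ edges, run the following trial until it produces an output.
\begin{enumerate}
\item List the edges in uniformly random order $e_1,\dots,e_m$, and let $G_t$ be formed by the first $t$ of them. Draw $\sigma_0$ uniformly from $[q]^V$, and set $S_0=1$.
\item For $t=1,\dots,m$, insert $e_t$ into $G_{t-1}$, starting from $\sigma_{t-1}$. Call the result $(\sigma_t,s_t)$, and set $S_t=S_{t-1}s_t/\rho$. Once the weight $S_t$ is zero, it and the colouring no longer change.
\item Output $\sigma_m$ with probability $\min\{S_m,T\}/T$.
\end{enumerate}
\end{algorithm}

By Lemma~\ref{lem:exact}(i) and induction on $t$, for any sequence of inserted pairs and any $\tau\in[q]^V$,
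\begin{equation}\label{eq:weights}
 \E\big[S_t\one\{\sigma_t=\tau\}\mid e_1,\dots,e_t\big]=\frac{\one\{\tau\in\Omega_{G_t}\}}{q^n\rho^t}.
\end{equation}
The only error therefore comes from truncating the weight at $T$. Define the \emph{loss} of a trial on a fixed graph $G$ by $\delta_G=\E[S_m\one\{S_m>T\}]$.

\begin{lemma}\label{lem:loss}
Whp, $G\sim G(n,d/n)$ satisfies $\delta_G\le n^{-\omega(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G$ satisfy the conclusions of Lemmas~\ref{lem:graph} and~\ref{lem:loss}. The output is always proper, and its law is proportional to the measure $\tau\mapsto\E[\min\{S_m,T\}\one\{\sigma_m=\tau\}]$. By~\eqref{eq:weights}, this measure is pointwise at most $\hat Z_G\mu_G$ and has mass at least $\hat Z_G-\delta_G$. Hence the output is within $\delta_G/\hat Z_G=n^{-\omega(1)}$ of $\mu_G$. Also, a trial succeeds with probability at least $(\hat Z_G-\delta_G)/T\ge1/(2T\log n)$.

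Each search visits at most $N$ vertices, of degree at most $\log n$. Since $B(e,f)$ induces a forest, dynamic programming for each of the at most $q^4$ colourings of the roots gives $|X|$, $|X'|$ and a uniform element of $X'$. To draw the helper, we keep the colour classes in arrays, choose the colours of its ends with the appropriate weights, and then choose the ends. So a trial takes time $nN(\log n)^{O(1)}$.\footnote{This also holds for bit operations. The counts on one level of the forest have $O(N)$ bits in total, and $S_m$ is a product of $O(n)$ fractions of $O(N)$ bits each, which can be formed at the end by a product tree. Fast multiplication therefore suffices. A random choice with rational probabilities can be made exactly from a number of fair bits with a geometric tail. The resulting overhead is polylogarithmic in expectation and, over polynomially many choices, with probability $1-n^{-\Omega(\log n)}$.}
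The expected number of trials is at most $2T\log n$, and more than $T\log^3n$ trials are needed with probability $n^{-\Omega(\log n)}$. As $nNT=n^{1.57}$, both bounds on the running time follow.
\end{proof}

\section{Proof of Lemma~\ref{lem:loss}}\label{sec:loss}

Call $\sigma\in[q]^V$ \emph{balanced} if every colour class has size within $N$ of $n/q$. For such $\sigma$, the \emph{planted graph} $\widehat G_t(\sigma)$ is formed by $t$ independent uniform bichromatic pairs. For any $\sigma$, let $\cE(\sigma)$ be the set of sparse graphs $H$ with $\sigma\in\Omega_H$ and $\cV(H,\sigma)>\sqrt{\log n}/n$. The following variance bound is proved in Section~\ref{sec:variance}.

\begin{lemma}\label{lem:variance}
Uniformly over balanced $\sigma$ and $t\le M$, we have $\Prb\big(\widehat G_t(\sigma)\in\cE(\sigma)\big)=n^{-\omega(1)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Fix $m\le M$, and run a trial in which $e_1,\dots,e_m$ are independent uniform pairs. We show that, uniformly in $m$,
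\begin{equation}\label{eq:goal}
 \E\big[S_m\one\{S_m>T,\ G_m\text{ is sparse}\}\big]=n^{-\omega(1)}.
\end{equation}
This suffices. With probability $\Omega(1)$ the pairs contain no loop and no repeated edge, and conditionally on this we are running a trial on a uniform graph with $m$ edges. So~\eqref{eq:goal} gives $\E[\delta_G\one\{G\text{ is sparse},\,|E(G)|\le M\}]=n^{-\omega(1)}$ for $G\sim G(n,d/n)$. Markov's inequality and Lemma~\ref{lem:graph} then give the result.

Let $\mathcal F_t$ be the history up to the end of the $t$th insertion. Put $\cV_t=\cV(G_t,\sigma_t)$ if $S_t>0$, and $\cV_t=0$ otherwise. For $s,b\in[0,1]$ and fixed $r\ge2$, Taylor's theorem gives $s^r\le b^r+rb^{r-1}(s-b)+r^2(s-b)^2$. Since $b(\sigma_t)\le\rho$ and $\rho\ge1/2$, Lemma~\ref{lem:exact}(ii) implies
\begin{equation}\label{eq:super}
 \E[S_{t+1}\mid\mathcal F_t]\le S_t,\qquad
 \E[S_{t+1}^r\mid\mathcal F_t]\le S_t^r\exp(r^22^r\cV_t).
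\end{equation}
Let $\mathcal H$ be the event that $\cV_t\le\sqrt{\log n}/n$ for all $t<m$. By~\eqref{eq:super}, the process $S_t^r\exp(-r^22^r\sum_{t'<t}\cV_{t'})$ is a supermartingale, and so
\[
 \E\big[S_m\one\{S_m>T\}\one_{\mathcal H}\big]\le T^{1-r}\,\E[S_m^r\one_{\mathcal H}]\le T^{1-r}\emm^{O(\sqrt{\log n})}.
\]
As $r$ is arbitrary, the left side is $n^{-\omega(1)}$.

If $S_m>0$, $G_m$ is sparse and $\mathcal H$ fails, then $G_t\in\cE(\sigma_t)$ for some $t<m$, because every $G_t$ is sparse. By~\eqref{eq:super} and~\eqref{eq:weights},
\[
 \E\big[S_m\one\{G_t\in\cE(\sigma_t)\}\big]\le\E\big[S_t\one\{G_t\in\cE(\sigma_t)\}\big]
 =\frac1{q^n}\sum_{\sigma\in[q]^V}\frac{\Prb(G_t\in\cE(\sigma))}{\rho^t}.
\]
A fixed $\sigma$ is proper for $G_t$ with probability $b(\sigma)^t\le\rho^t$. So each summand is at most $1$, and for balanced $\sigma$ it is at most $\Prb(\widehat G_t(\sigma)\in\cE(\sigma))=n^{-\omega(1)}$. By Hoeffding's inequality, the fraction of unbalanced $\sigma$ is $n^{-\omega(1)}$. Summing over $t<m$ proves~\eqref{eq:goal}.
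\end{proof}

\section{The score variance in the planted model}\label{sec:variance}

\subsection{The colouring recursion and a square-root inequality}

For a list $z=(z_1,\dots,z_k)$ of probability vectors on $[q]$, define vectors $A(z)$ and $F(z)$ by
\[
 A_i(z)=\prod_{j=1}^k\frac{1-z_j(i)}{\rho},\qquad F(z)=\frac{A(z)}{\|A(z)\|}\quad\text{if }A(z)\ne0 .
\]
This is the usual recursion for the marginal of a vertex in terms of those of its children. If $k=0$, or if every $z_j$ equals $\unif$, then $F(z)=\unif$.

\begin{lemma}[Square-root inequality]\label{lem:sqrt}
Let $z,z'$ be lists of $k$ probability vectors with $\sum_j\|z_j-\unif\|\le1/4$ and $A(z')\ne0$. Then
\[
 \|F(z')-F(z)\|^{1/2}\le\Big(\frac{104}q\Big)^{1/2}\sum_{j=1}^k\|z'_j-z_j\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon_j=\|z_j-\unif\|$, $\delta_j=\|z_j'-z_j\|$ and $\Sigma=\sum_j\sqrt{\delta_j}$. The left side is at most $\sqrt2$, so we may assume $\Sigma\le\sqrt q$. Since $z'_j(i)\ge0$,
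\[
 \tfrac1q-z_j'(i)\le\varepsilon_j+\min\{\delta_j,\tfrac1q\}\le\varepsilon_j+\sqrt{\delta_j/q},
\]
and the same bound holds for $z_j$. The $j$th factors of $A_i(z)$ and $A_i(z')$ are therefore at most $1+2(\varepsilon_j+\sqrt{\delta_j/q})$. Any product of such factors with distinct indices $j$ is at most $\emm^{2(1/4+1)}<13$. Changing one factor at a time gives
\[
 \|A(z')-A(z)\|\le\frac{13}\rho\sum_j\delta_j\le26\,\Sigma^2 .
\]
Finally, $A_i(z)\ge\prod_j(1-2\varepsilon_j)\ge1/2$ for every $i$, so $\|A(z)\|\ge q/2$ and
\[
 \|F(z')-F(z)\|\le\frac{2\|A(z')-A(z)\|}{\|A(z)\|}\le\frac{104}q\,\Sigma^2.\qedhere
\]
\end{proof}

We will use the lemma with $104/q$ replaced by the larger number $\lambda=D^{-0.99}$.

\subsection{Local marginals and the proof of Lemma~\ref{lem:variance}}

Consider a rooted forest with a proper colouring $\sigma$ and a set of pinned vertices. The \emph{message} of $v$ is the law of its colour in a uniform proper colouring of its descendant subtree, conditioned to agree with $\sigma$ at the pinned vertices. It is the point mass at $\sigma_v$ if $v$ is pinned. Otherwise it is obtained by applying $F$ to the messages of the children of $v$.

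In $\cT(R)$, let $x_v$ be the message of $v$ when the vertices of depth $L$ are pinned. Let $y_v$ be its message when the marked vertices are pinned as well.

\begin{definition}
A coloured forest of depth at most $L$ is \emph{calm} if $\|x_v-\unif\|\le n^{-1/4}$ for every root $v$, and $\sum_{w\text{ child of }v}\|x_w-\unif\|\le1/4$ whenever $|v|<h$.
\end{definition}

This definition involves neither marks nor cycles. The next lemma, proved in Section~\ref{sec:calm}, is all we need to know about the planted graph.

\begin{lemma}\label{lem:calm}
Uniformly over balanced $\sigma$, $t\le M$ and $R\in\binom V4$, the probability that the forest $\cT(R)$ of $\widehat G_t(\sigma)$ has at most $N$ vertices but is not calm under $\sigma$ is $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Let $H$ be sparse, let $\sigma\in\Omega_H$, and suppose that $\cT(R)$ is calm for every $R\in\binom V4$. By Lemma~\ref{lem:calm} and a union bound, it is enough to show that $\cV(H,\sigma)\le\sqrt{\log n}/n$.

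Fix $R$. We claim that every vertex $v$ with $|v|\le h$ satisfies
\begin{equation}\label{eq:pins}
 \|y_v-x_v\|^{1/2}\le\sqrt2\sum_w\lambda^{(\min\{|w|,h\}-|v|)/2},
\end{equation}
where $w$ ranges over the marked vertices in the subtree of $v$, including $v$ itself. If there are none, then $y_v=x_v$. If there are some, and $v$ is marked or $|v|=h$, then the right side is at least $\sqrt2$. In the remaining case $v$ is unmarked and $|v|<h$. Calmness then lets us apply Lemma~\ref{lem:sqrt} to the children of $v$, and~\eqref{eq:pins} follows by induction from depth $h$ upwards.

For $\ell<L$, at most $2c_{\ell+1}(R)$ vertices of depth $\ell$ are marked. Moreover $\min\{\ell,h\}\ge0.9\ell$ and $\lambda^{0.45}\le D^{-0.44}$. At a root, the right side of~\eqref{eq:pins} is therefore $O(W(R))$, and so
\[
 \eta:=\max_{v\in R}\|y_v-\unif\|\le n^{-1/4}+O\big(W(R)^2\big).
\]

Now let $e=(v,w)$ and $f$ be opposite pairs with endpoint set $R$. Take a uniform colouring in $\Omega_H$ that agrees with $\sigma$ outside $B(e,f)$. Only forest edges meet $B(e,f)$, so the four roots receive independent colours, distributed according to their messages $y$. Thus $e$ is bichromatic with probability
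\[
 p_e=1-\langle y_v,y_w\rangle=\rho-\langle y_v-\unif,y_w-\unif\rangle\in[\rho-\eta^2,\rho+\eta^2],
\]
and likewise for $f$. The ratio $|X'|/|X|$ equals $\frac{(1-p_e)p_f}{p_e(1-p_f)}$ or its reciprocal, which is $1+O(\eta^2)$ if $\eta^2\le1/(2q)$. Hence $1-\alpha_{ef}(\sigma)=O(\eta^2)$, and this bound is trivial for larger $\eta$. It follows that
\[
 \big(1-\alpha_{ef}(\sigma)\big)^2=O(\eta^4)=O\big(1/n+W(R)^8\big).
\]
Each $R$ arises from at most $24$ choices of $(e,f)$, and the choices with a repeated endpoint contribute at most $6/n$ to $\cV(H,\sigma)$. Since $H$ is sparse, $\cV(H,\sigma)=O((\log\log n)/n)$, as required.
\end{proof}

\section{Proof of Lemma~\ref{lem:calm}}\label{sec:calm}

\subsection{Moments on the Poisson tree}

Let $0\le\gamma\le D$. The \emph{broadcast tree} is a Poisson$(\gamma)$ Galton--Watson tree in which the root has a uniform colour and each child independently takes a uniform colour other than its parent's. Let $x^{(\ell)}$ be the message of the root when the vertices of depth $\ell$ are pinned. This is the conditional law of the root's colour, given the tree and the colours at depth $\ell$. Put
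\[
 \chi_\ell=\E\|x^{(\ell)}-\unif\|_2^2\le1,\qquad \cM_r(\ell)=\E\|x^{(\ell)}-\unif\|^r .
\]
We start from a weak form of Sly's non-reconstruction theorem. As~\cite{Sly} only sketches the Poisson case, we reproduce the argument in Appendix~\ref{app:sly}.

\begin{lemma}[\cite{Sly}]\label{lem:sly}
There is $\ell_0=\ell_0(d)$ such that $\chi_\ell\le0.9$ for all $\ell\ge\ell_0$ and $\gamma\le D$.
\end{lemma}

\begin{lemma}\label{lem:moments}
Let $\zeta=D^{-0.48}$. For each $r\in\{2,4,8,\dots\}$, we have $\cM_r(\ell)=O(\zeta^{r\ell})$, uniformly in $\gamma\le D$.
\end{lemma}

\begin{proof}
Write $x^{(\ell+1)}=F(z)$, where $z=(z_1,\dots,z_k)$ lists the messages of the root's children.

\emph{The second moment.} Let $\widehat\E$ refer to the law under which $k$ is Poisson$(\gamma)$ and the $z_j$ are independent copies of $x^{(\ell)}$. By Bayes' rule, the message $z_j$ of a child of colour $c$ has density $qz_j(c)$ with respect to the law of $x^{(\ell)}$. Given only that the root has colour $i$, it has density $\frac1{q-1}\sum_{c\ne i}qz_j(c)=(1-z_j(i))/\rho$. So the true law of $z$ has density $\bar A=\frac1q\sum_iA_i(z)$, and
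\[
 \chi_{\ell+1}=\widehat\E\big[\bar A\,\|F-\unif\|_2^2\big].
\]
Let $\Delta=\frac1q\|A-\one\|_2+|\bar A-1|$, where $\one$ is the all-ones vector. The identity $F-\unif=\frac1q(A-\one)+(1-\bar A)F$ shows that $\|F-\unif\|_2\le\Delta$. Hence $\bar A\|F-\unif\|_2^2\le(1+\Delta)\min\{\Delta,1\}^2\le2\Delta^2$.

Under $\widehat\E$, the factors $(1-z_j(i))/\rho$ have mean $1$ and variance $\chi_\ell/(q\rho^2)$. For fixed $j$ they are exchangeable with a constant sum, so their covariances are nonpositive. Using $\widehat\E(1+a)^k=\emm^{\gamma a}$, we find that the $A_i$ have mean $1$, nonpositive covariances, and variance at most $\emm^{\beta\chi_\ell}-1$, where $\beta=D/(q\rho^2)\le\log d+1$. Each of the two terms of $\Delta$ thus has second moment at most $(\emm^{\beta\chi_\ell}-1)/q$. For large $d$, we obtain
\[
 \chi_{\ell+1}\le\frac8q\big(\emm^{\beta\chi_\ell}-1\big)\le\frac{8\beta}q\,\emm^{\beta\chi_\ell}\chi_\ell\le D^{\chi_\ell-0.97}\chi_\ell .
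\]
For $\ell>\ell_0$, this and Lemma~\ref{lem:sly} give $\chi_\ell\le D^{-0.07}\le0.01$, and then $\chi_{\ell+1}\le\zeta^2\chi_\ell$. Since $\cM_2(\ell)\le q\chi_\ell$, the case $r=2$ follows.

\emph{From $r$ to $2r$.} We return to the true law, and put $a_j=\|z_j-\unif\|$. By symmetry, the law of $a_j$ does not depend on the colour of the $j$th child. So, given $k$, the $a_j$ are independent copies of $\|x^{(\ell)}-\unif\|$. Let $a\ge a'$ be the two largest, with missing values read as zero. Lemma~\ref{lem:sqrt}, comparing $z$ with $(\unif,\dots,\unif)$, gives $\|F(z)-\unif\|\le\lambda(\sqrt a+k\sqrt{a'})^2\le4\lambda\max\{a,k^2a'\}$. Therefore
\[
 \|F(z)-\unif\|^{2r}\le(4\lambda)^{2r}\Big(\sum_ja_j^{2r}+k^{4r}\sum_{j\ne j'}a_j^ra_{j'}^r\Big).
\]
For large $d$, we have $D(4\lambda)^{2r}\le\frac12\zeta^{2r}$ for all $r\ge2$. Taking expectations,
\[
 \cM_{2r}(\ell+1)\le\tfrac12\zeta^{2r}\cM_{2r}(\ell)+O\big(\cM_r(\ell)^2\big).
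\]
If $\cM_r(\ell)=O(\zeta^{r\ell})$, it follows that $\cM_{2r}(\ell)/\zeta^{2r\ell}$ is bounded.
\end{proof}

\subsection{Calmness of planted neighbourhoods}

\begin{proof}[Proof of Lemma~\ref{lem:calm}]
First consider four independent broadcast trees, truncated at depth $L$. Their root colours may be prescribed, since calmness is unaffected by permuting the colours in a tree. We have $\zeta^L=O(n^{-0.264})$ and $\zeta^{L-h}=O(n^{-0.024})$. By Lemma~\ref{lem:moments} and Markov's inequality, a root violates the first condition of calmness with probability $O(n^{-0.014r})$. At a vertex of depth less than $h$, the sum in the second condition has $r$th moment $O(n^{-0.024r})$, and the expected number of such vertices is $O(\sqrt n)$. As $r$ can be arbitrarily large, these trees form a calm forest with probability $1-n^{-\omega(1)}$.

It remains to compare the planted forest with these trees. We may assume $t\ge1$. Replace the number $t$ of planted pairs by a Poisson$(t)$ variable. This variable equals $t$ with probability $\Omega(n^{-1/2})$, so it suffices to prove the lemma in the new model. There, vertices of different colours are adjacent independently with a common probability $0<p\le2t/(b(\sigma)n^2)$. Put $\nu=pn/q$ and $\gamma=(q-1)\nu$. Since $b(\sigma)=\rho-o(1)$, we have $\gamma\le D$.

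Expose the search in steps. One step takes the vertex being processed and a colour $i$ other than its own. It reveals the number of children of colour $i$ and then their names, which form a uniform subset of the undiscovered vertices of colour $i$. Stop as soon as a revealed number takes the size of the forest above $N$, so that there are at most $qN$ steps. Given the past, the number revealed is $\operatorname{Bin}(n',p)$ for some $n'$ within $2N$ of $n/q$. If we draw it from Poisson$(\nu)$ instead and change nothing else, the search generates four independent broadcast trees until it stops.

Let $\kappa=n'p/\nu=1+O(N/n)$. Since $\Prb(\operatorname{Bin}(n',p)=k)\le\emm^{-p(n'-k)}(n'p)^k/k!$, the likelihood ratio of one step has conditional second moment
\[
 \sum_{k\ge0}\frac{\Prb(\operatorname{Bin}(n',p)=k)^2}{\Prb(\operatorname{Poisson}(\nu)=k)}
 \le\exp\big(\nu(1-\kappa)^2+\nu\kappa^2(\emm^{2p}-1)\big)=\emm^{O(N^2/n^2)}
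\]
under the Poisson law. The likelihood ratio of the whole search therefore has second moment at most $\emm^{O(N^3/n^2)}=O(1)$. By Cauchy--Schwarz, an event of probability $n^{-\omega(1)}$ for the Poisson search has probability $n^{-\omega(1)}$ for the binomial search. Apply this to the event that the search ends with at most $N$ vertices and its forest is not calm.
\end{proof}

\begin{thebibliography}{BVVW11}
\small
\bibitem[AC08]{AC} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{FOCS}, 2008.
\bibitem[AM97]{AM} D.~Achlioptas and M.~Molloy. The analysis of a list-coloring algorithm on a random graph. In \emph{FOCS}, 1997.
\bibitem[BCE17]{BCE} V.~Bapst, A.~Coja-Oghlan and C.~Efthymiou. Planting colourings silently. \emph{Combin. Probab. Comput.}, 26, 2017. arXiv:1411.0610.
\bibitem[BVVW11]{BVVW} N.~Bhatnagar, J.~Vera, E.~Vigoda and D.~Weitz. Reconstruction for colorings on trees. \emph{SIAM J. Discrete Math.}, 25, 2011.
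\bibitem[Eft16]{Eft} C.~Efthymiou. A simple algorithm for sampling colorings of $G(n,d/n)$ up to the Gibbs uniqueness threshold. \emph{SIAM J. Comput.}, 45, 2016.
\bibitem[EH\v SV18]{EHSV} C.~Efthymiou, T.~P. Hayes, D.~\v Stefankovi\v c and E.~Vigoda. Sampling random colorings of sparse random graphs. In \emph{SODA}, 2018.
\bibitem[GZ26]{GZ} A.~Galanis and X.~Zhang. Sampling colourings of $G(n,d/n)$ down to non-reconstruction. arXiv:2611.40185, 2026.
\bibitem[HL24]{HL} S.~B. Hopkins and A.~Li. Adversarially-robust inference on trees via belief propagation. arXiv:2404.00768, 2024.
\bibitem[LY26]{LY} Z.~Li and K.~Yang. Rapid mixing for sampling colorings of random graphs up to tree uniqueness threshold. arXiv:2610.25391, 2026.
\bibitem[MS10]{MS} E.~Mossel and A.~Sly. Gibbs rapidly samples colorings of $G(n,d/n)$. \emph{Probab. Theory Related Fields}, 148, 2010.
\bibitem[Nea01]{Neal} R.~M. Neal. Annealed importance sampling. \emph{Stat. Comput.}, 11, 2001.
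\bibitem[Sch26]{Sch} L.~Schiller. Glauber dynamics for antiferromagnetic spin systems on $G(n,d/n)$: rapid mixing up to uniqueness for colorings and beyond uniqueness for Potts and hard-core. arXiv:2611.12444, 2026.
\bibitem[Sly09]{Sly} A.~Sly. Reconstruction of random colourings. \emph{Comm. Math. Phys.}, 288, 2009. arXiv:0802.3487.
\bibitem[SS\v SY17]{SSSY} A.~Sinclair, P.~Srivastava, D.~\v Stefankovi\v c and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields}, 168, 2017.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

We use Theorem~1.1 of~\cite{BCE}, together with the first-moment estimate stated just before it.

\begin{theorem}[\cite{BCE}]\label{th:bce}
Fix $q\ge3$ and $0<d'\le2(q-1)\log(q-1)$, and let $G$ be a uniform simple graph on $[n]$ with $m=\lceil d'n/2\rceil$ edges. Then $\E Z_G=\Theta(q^n(1-1/q)^m)$, and for every $\omega(n)\to\infty$, whp $|\log Z_G-\log\E Z_G|\le\omega(n)$.
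\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
The bounds on the number of edges and on the degrees are Chernoff bounds.

\emph{Sparseness.} Fix $R\in\binom V4$, and let $V_\ell$ be the number of vertices within distance $\ell$ of $R$. It is dominated by the size of four Poisson$(D)$ Galton--Watson trees of depth $\ell$. The normalised generation sizes of such a tree are bounded in every $L^r$, so $\E V_\ell^r=O(D^{r\ell})$ for each fixed $r$. Thus $\Prb(V_L>N)=n^{-\omega(1)}$, and we may take a union bound over $R$.

Given the search down to depth $\ell$, the pairs it has not queried are edges independently with probability $d/n$. So $c_\ell(R)$ is dominated by $\operatorname{Bin}(V_\ell^2,d/n)$. A binomial variable with mean $a$ has eighth moment $O(a+a^8)$, and Minkowski's inequality gives
\[
 \big(\E W(R)^8\big)^{1/8}\le\sum_{\ell=1}^LD^{-0.44\ell}\cdot O\Big(\frac{D^{\ell/4}}{n^{1/8}}+\frac{D^{2\ell}}n\Big)=O\big(n^{-1/8}+n^{-0.142}\big).
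\]
Hence $\E W(R)^8=O(1/n)$, and $G$ is sparse whp by Markov's inequality.

\emph{The number of colourings.} Let $G_t$ be formed by the first $t$ of $M$ independent uniform pairs. A colouring survives each new pair with probability at most $\rho$, so $Y_t=Z_{G_t}/(q^n\rho^t)$ is a nonnegative supermartingale. For every $m\le M$, Markov's inequality therefore gives
\[
 \Prb\big(Y_m<1/\log n,\ Y_M\ge1/\sqrt{\log n}\,\big)\le1/\sqrt{\log n}.
\]
Condition on the event, of probability $\Omega(1)$, that the $M$ pairs contain no loop and no repeated edge. Each $G_m$ is then a uniform graph with $m$ edges. Theorem~\ref{th:bce} with $d'=d+1$ shows that $Y_M\ge1/\sqrt{\log n}$ whp. So $\hat Z_{G_m}=Y_m\ge1/\log n$ whp, uniformly in $m\le M$. Averaging over the number of edges of $G(n,d/n)$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:sly}}\label{app:sly}

The argument is Sly's~\cite[Lemmas~2 and~3]{Sly}, written for Poisson offspring. Let $\pi_\ell$ be the expected mass that $x^{(\ell)}$ gives to the true colour of the root. Then $\pi_\ell=\E\|x^{(\ell)}\|_2^2\ge\chi_\ell$. By symmetry, we may condition on the root having colour $1$. For each $i\ne1$ it then has an independent Poisson$(\nu)$ number of children of colour $i$, where $\nu=\gamma/(q-1)$. Write $x^{(\ell+1)}=F(z)$, and let $U_i$ be the product of $1-z_j(i)$ over the children of colour $i$. The $U_i$ are independent, lie in $[0,1]$, and have mean $\emm^{-\nu\pi_\ell}$. Put $U=(U_2,\dots,U_q)$.

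Fix $i\ne1$. Let $P$ and $P'$ be the products of $1-z_j(1)$ and of $1-z_j(i)$ over the children whose colour is not $i$; both are positive. Let $Y=\sum_{c\ne1,i}\prod_j(1-z_j(c))$, with the product over all children. Before normalisation, colour $1$ has weight at most $P$ and colour $i$ has weight $U_iP'$. Hence
\[
 F_1\le\frac P{P+U_iP'+Y},\qquad F_i\ge\frac{U_iP'}{P+U_iP'+Y}.
\]
Exchange the colours $1$ and $i$ in the subtrees of the children whose colour is not $i$. This preserves the distribution, fixes $U$ and $Y$, and swaps $P$ with $P'$. Therefore
\[
 \E\Big[\frac{P'-P}{P+U_iP'+Y}\,\Big|\,U\Big]
 =\frac12\,\E\Big[\frac{(1-U_i)(P'-P)^2}{(P+U_iP'+Y)(P'+U_iP+Y)}\,\Big|\,U\Big]\ge0,
\]
and so $\E[F_i\mid U]\ge U_i\,\E[F_1\mid U]$. Summing over $i\ne1$, and using $\xi^{U_i}\le1-(1-\xi)U_i$ for $\xi\in(0,1]$, we obtain
\[
 \pi_{\ell+1}=\E F_1\le\E\frac1{1+\sum_iU_i}=\int_0^1\prod_{i\ne1}\E\xi^{U_i}\,\mathrm d\xi\le\int_0^1\emm^{-(1-\xi)\theta_\ell}\,\mathrm d\xi,\qquad\theta_\ell=(q-1)\emm^{-\nu\pi_\ell}.
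\]
In terms of $\varepsilon_\ell=1-\pi_\ell$, this reads $\varepsilon_{\ell+1}\ge\varphi(\theta_\ell)$, where $\varphi(\theta)=\int_0^1(1-\emm^{-\xi\theta})\,\mathrm d\xi$ is increasing and at least $\theta/2-\theta^2/6$. Since $q\ge d/\log d$ and $\nu\le\log d+o_d(1)$, the inequality $\emm^a\ge\emm a$ gives, for large $d$,
\[
 \theta_\ell\ge(1-o_d(1))\frac{d^{\varepsilon_\ell}}{\log d}\ge\max\Big\{2.5\,\varepsilon_\ell,\frac1{2\log d}\Big\}.
\]
Thus $\varepsilon_1\ge\varphi(1/(2\log d))>0$ and $\varepsilon_{\ell+1}\ge1.1\min\{\varepsilon_\ell,0.1\}$. So $\varepsilon_\ell\ge0.1$ from some depth $\ell_0(d)$ onwards, and then $\chi_\ell\le\pi_\ell\le0.9$.\qed

\end{document}
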